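\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A realization theorem for dimension estimates in division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1,\ldots,A_r$ be finite sets of nonzero elements in a division ring whose center contains the algebraically closed field $\kk$. We determine, up to a bounded factor, all the possible simultaneous values of the dimensions spanned by the products of at most $m$ of these sets. The only constraints are the trivial bounds $\max(\dim A,\dim B)\leq\dim(AB)\leq\dim A\dim B$. In particular, every finite nondecreasing submultiplicative sequence is, up to a factor depending only on its length and on $\kk$, the sequence of dimensions of the powers of a subspace. Over any base field, we deduce that every monomial inequality between such dimensions which holds in all division rings is a formal consequence of the trivial bounds. This contrasts with the situation in fields and in arbitrary groups. We also prove that, even for sets closed under inversion, no fixed power controls the higher ones.
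\end{abstract}

\section{Introduction}

The Pl\"unnecke--Ruzsa inequalities bound the cardinality of a long product of finite subsets of a group in terms of the cardinalities of shorter products. In an abelian group, $|A^2|\leq\alpha|A|$ implies $|A^n|\leq\alpha^n|A|$. This fails in non abelian groups, but Ruzsa's triangle inequality provides a substitute, on which the theory of approximate groups is built (see \cite{Ruz,Tao,Pet}).

\begin{theorem}\label{Th_groups}
Let $A,U,W,X,Y$ be finite nonempty subsets of any group.
\begin{enumerate}
\item We have $|X|\,|Y|\,|UW|\leq|UX|\,|YX|\,|YW|$.
\item If $|A^3|\leq\alpha|A|$, then $|A^n|\leq\alpha^{cn}|A|$ for all $n\geq1$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

In the linear version of the subject, the group is replaced by a division ring $K$ with a field $\kk$ in its center. The cardinality of a finite set $A\subseteq K^*$ is replaced by the dimension $\dim_\kk(A)$ of its span. For commutative $K$, there are linear forms of the theorems of Kneser \cite{HLX,BSZ2} and Vosper \cite{BSZ1}, and of Freiman's $3k-4$ theorem \cite{CZ}. Lecouvey obtained the linear form of Pl\"unnecke's estimate \cite[Theorem 3.3]{Lec}.

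\begin{theorem}\label{Th_fields}
If $K$ is commutative and $\dim_\kk(A^2)\leq\alpha\dim_\kk(A)$, then $\dim_\kk(A^n)\leq\alpha^n\dim_\kk(A)$ for all $n\geq1$.
\end{theorem}

The general problem raised in \cite{Lec} is to bound $\dim_\kk(A_1\cdots A_n)$ from above and from below in an arbitrary division ring. Several results on non abelian groups do carry over. These include theorems of Olson, Diderrich and Tao, a lemma of Petridis and a triple product inequality of Ruzsa \cite{EL,Lec,BL}. To our knowledge, it was not known whether either assertion of Theorem \ref{Th_groups} does.

We solve the general problem up to bounded factors. Write $\cW=\cW(r,m)$ for the set of nonempty words of length at most $m$ in the letters $1,\ldots,r$. Given finite nonempty sets $A_1,\ldots,A_r\subseteq K^*$ and a word $w=i_1\cdots i_s$, set $A_w=A_{i_1}\cdots A_{i_s}$. Call a function $d:\cW\rightarrow[1,+\infty)$ \emph{admissible} when
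\begin{equation}\label{trivial}
\max(d(u),d(v))\leq d(uv)\leq d(u)d(v)\qquad\text{whenever }u,v,uv\in\cW.
\end{equation}
The function $w\mapsto\dim_\kk(A_w)$ is clearly admissible. Our main result is the converse.

\begin{theorem}\label{Th_main}
Let $\kk$ be an algebraically closed field and $r,m\geq1$. There is a constant $C=C(\kk,r,m)$ with the following property. For every admissible function $d$ on $\cW(r,m)$, there exist a division ring $K$ containing $\kk$ in its center and finite nonempty subsets $A_1,\ldots,A_r$ of $K^*$ such that
\[
C^{-1}d(w)\leq\dim_\kk(A_w)\leq C\,d(w)\qquad\text{for all }w\in\cW(r,m).
\]
Moreover, $K$ is finite-dimensional over a central subfield $F\supseteq\kk$, and the same inequalities hold for $\dim_F(A_w)$.
\end{theorem}

For example, the first dimensions $\dim_\kk(A),\dim_\kk(A^2),\ldots$ can have the orders of magnitude
\[
N,\ N,\ N,\ N,\ N^{3/2},\ N^2,\ N^2,\ N^2,\ N^3,\ N^3,\ N^3
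\]
with $N$ arbitrarily large. Both assertions of Theorem \ref{Th_groups} therefore fail in division rings. So does every monomial inequality between the numbers $\dim_\kk(A_w)$ which is not a formal consequence of (\ref{trivial}), and this holds over any base field (Theorem \ref{Th_ineq}).

Since approximate groups are closed under inversion, one could hope to recover a Pl\"unnecke-type estimate by assuming $A=A^{-1}$ and replacing $A^3$ by a higher power. Our second result rules this out.

\begin{theorem}\label{Th_sym}
For every $m\geq1$, there are an integer $m'$ and a constant $C$ with the following property. For every large $N$, there exist a field $\kk$ of characteristic zero, a finite-dimensional division $\kk$-algebra $K$ and a finite set $A\subseteq K^*$ such that $1\in A=A^{-1}$ and
\[
\dim_\kk(A)\geq N,\qquad\dim_\kk(A^m)\leq CN,\qquad\dim_\kk(A^{m'})\geq N^2/C.
\]
\end{theorem}

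In an algebra with zero divisors, one can prescribe dimensions by setting the unwanted products equal to zero, as in a path algebra. In a division ring, these products are nonzero and we have to keep their span small. The proof of Theorem \ref{Th_main} uses
\begin{itemize}
\item a subspace $W$ whose powers are translates $W^h=H_ht_h^{-1}$ of nested division algebras $H_h$ of dimension $N^h$,
\item elements $R_\alpha,L_\beta$, of complexity bounded independently of $N$, such that $R_\alpha L_\beta$ is congruent to $\delta_{\alpha\beta}$ modulo the right multiples of each $t_h$.
\end{itemize}
When $\alpha\neq\beta$, the factor $R_\alpha L_\beta$ in $W^hR_\alpha L_\beta W^{h'}$ cancels $t_h^{-1}$. The dimension then has order $N^{\max(h,h')}$, instead of $N^{h+h'}$ when $\alpha=\beta$. This cancellation replaces the zero divisors.

\bigskip

Section 2 fixes the notation, records two upper bounds which remain valid, and illustrates the cancellation in the Weyl skew field. The two ingredients above are constructed in Section 3. In Section 4, we prove Theorem \ref{Th_main} and derive its consequences. Section 5 is devoted to Theorem \ref{Th_sym}.

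\section{The division ring setting}

\subsection{Products of subspaces}

For $X\subseteq K$, we write $\kk\langle X\rangle$ for the $\kk$-span of $X$ and $\dim_\kk(X)$ for its dimension. For finite sets, $AB$ is the set of products $ab$. For subspaces, $UV$ is the \emph{span} of the products $uv$, and $V^0$ is the base field. Thus $\kk\langle AB\rangle=\kk\langle A\rangle\kk\langle B\rangle$. Multiplication by a nonzero element, on either side, preserves dimensions. We often use that a finite-dimensional algebra without zero divisors is a division ring.

\subsection{Two upper bounds which remain valid}

The following linear form of Petridis' lemma \cite{Pet} is Proposition 3.1 of \cite{Lec}. It is only used in this subsection.

\begin{proposition}\label{Prop_Pet}
Let $V,B$ be nonzero finite-dimensional subspaces of $K$. Let $X$ be a nonzero subspace of $V$ minimizing $\rho=\dim_\kk(XB)/\dim_\kk(X)$. Then $\dim_\kk(UXB)\leq\rho\dim_\kk(UX)$ for any finite-dimensional subspace $U$.
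\end{proposition}

\begin{corollary}\label{Cor_valid}
Let $V$ be a nonzero finite-dimensional subspace of $K$.
\begin{enumerate}
\item If $\dim_\kk(V^2)\leq\alpha\dim_\kk(V)$, there is a subspace $X\subseteq V$ such that $\dim_\kk(X)\geq\dim_\kk(V)/\alpha$ and $\dim_\kk(X^n)\leq\alpha^{n-1}\dim_\kk(X)$ for all $n\geq1$.
\item If $\dim_\kk(V^3)\leq\alpha\dim_\kk(V)$ and each element of $K$ has degree at most $\delta$ over the center, then $\dim_\kk(V^n)\leq(\delta\alpha^\delta)^n\dim_\kk(V)$ for all $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
1: Apply Proposition \ref{Prop_Pet} with $B=V$. We get $\dim_\kk(V)\leq\dim_\kk(XV)\leq\alpha\dim_\kk(X)$ and $\dim_\kk(X^{n+1})\leq\dim_\kk(X^nV)\leq\alpha\dim_\kk(X^n)$.

2: Take $B=V^2$. Multiplying a space $UX$ on the right by $X$, $V$ or $VX$ then multiplies its dimension by at most $\alpha$. The minimal polynomial of a nonzero $x\in X$ gives $1=\sum_{i=1}^\delta c_ix^i$ with central $c_i$. Hence $V\subseteq\sum_ic_iX^iV$. So $V^n$ lies in a sum of $\delta^n$ central multiples of spaces $X^{i_1}V\cdots X^{i_n}V$, each of dimension at most $\alpha^{\delta n}\dim_\kk(X)$.
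\end{proof}

By assertion 2, the degree of $K$ over its center cannot be bounded independently of $d$ in Theorem \ref{Th_main} when $m\geq4$.

\subsection{An example in the Weyl skew field}\label{subsec-Weyl}

Assume in this subsection that $\kk$ has characteristic zero. Let $D$ be the division ring of fractions of the Weyl algebra, generated by $z$ and $\partial$ with $\partial z-z\partial=1$. It has been known since Makar-Limanov \cite{ML} that inverting differential operators can produce fast growth. We show that this growth can be delayed.

\begin{lemma}\label{Lem_Wronski}
If $P$ is an $N$-dimensional $\kk$-subspace of $\kk(z)$, then $\dim_\kk(P\partial^{-1}P)=N^2$.
\end{lemma}

\begin{proof}
Embed $D$ in $\kk(z)((\partial^{-1}))$, where $\partial^{-1}f=\sum_{s\geq0}(-1)^sf^{(s)}\partial^{-s-1}$. Let $f_1,\ldots,f_N$ be a basis of $P$. A relation $\sum_jg_j\partial^{-1}f_j=0$ with $g_j\in P$ gives $\sum_jg_jf_j^{(s)}=0$ for all $s$. The Wronskian of the $f_j$ is nonzero, so all the $g_j$ vanish.
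\end{proof}

\begin{proposition}\label{Prop_Weyl}
Let $m\geq1$, let $P$ be the space of polynomials in $z$ of degree less than $N$, and set $V=\kk+\kk\partial^{-1}+\partial^mP$. Then $\dim_\kk(V)\geq N$,
\[
\dim_\kk(V^n)\leq(n(m+2)+1)nN\ \text{ for }1\leq n\leq m+2,\quad\text{and}\quad\dim_\kk(V^{m+3})\geq N^2.
\]
\end{proposition}

\begin{proof}
Consider a product of $n\leq m+2$ elements of $\{1,\partial^{-1}\}\cup\partial^mP$. Between two successive factors from $\partial^mP$, there are at most $m$ factors $\partial^{-1}$, and they are cancelled by the following $\partial^m$. So $\partial^nV^n\partial^n$ consists of differential operators of order at most $n(m+2)$ whose coefficients are polynomials of degree less than $nN$. On the other hand, $V^{m+3}$ contains $\partial^mP\,\partial^{-m-1}\,\partial^mP=\partial^m(P\partial^{-1}P)$.
\end{proof}

\noindent\textbf{Remark:} Take $U=P\partial^{-1}$, $X=\partial P$ and $Y=W=P$. The spaces $UX$, $YX$ and $YW$ have dimension at most $4N$, whereas $UW$ has dimension $N^2$. So both assertions of Theorem \ref{Th_groups} already fail in $D$.

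\section{A tower of division algebras}

In this section, $\kk$ is any field, $\overline{\kk}$ is an algebraic closure of $\kk$, and $M\geq2$ is an integer.

\subsection{Quantum tori}

Given a field $E$ and $\xi,q\in E^*$, let $\cA(E,\xi,q)$ be the $E$-algebra generated by invertible elements $\theta_1,\ldots,\theta_M,\tau$ with the relations
\[
\theta_i\theta_{i+1}=\xi\,\theta_{i+1}\theta_i,\qquad\theta_i\theta_j=\theta_j\theta_i\ \text{ if }|i-j|\geq2,\qquad\tau\theta_i=q\,\theta_i\tau.
\]
The \emph{monomials} $\theta_1^{a_1}\cdots\theta_M^{a_M}\tau^a$, with exponents in $\mathbb{Z}$, form a basis. Any two of them commute up to a nonzero scalar. By considering lexicographically leading monomials, one sees that this algebra has no zero divisors. We set
\begin{align*}
x_j&=(\theta_M-1)(\theta_{M-1}-1)\cdots(\theta_j-1)&&(2\leq j\leq M+1),\\
t_h&=x_2x_3\cdots x_{h+1}&&(0\leq h\leq M),
\end{align*}
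so that $x_{M+1}=t_0=1$.

Now let $q\in\overline{\kk}$ be a root of unity. We call $N\geq2$ \emph{suitable} (for $q$) if $q^N=1$ and the characteristic of $\kk$ does not divide $N$. For such an $N$, choose a primitive $N$-th root of unity $\zeta\in\overline{\kk}$. Then $q\in\kk(\zeta)$, and we set $\cA_N=\cA(\kk(\zeta),\zeta,q)$. The elements $\theta_1^N,\ldots,\theta_M^N,\tau^N$ are central in $\cA_N$. Inverting the nonzero polynomials in these elements gives an algebra $K_N$ over
\[
F_N=\kk(\zeta)(\theta_1^N,\ldots,\theta_M^N,\tau^N).
\]
The monomials with exponents in $\{0,\ldots,N-1\}$ form an $F_N$-basis of $K_N$. Hence $K_N$ is a division ring.

For $0\leq h\leq M$, let $H_h$ be the $F_N$-subalgebra generated by $\theta_1,\ldots,\theta_h$. We have
\[
F_N=H_0\subset H_1\subset\cdots\subset H_M\qquad\text{and}\qquad\dim_{F_N}(H_h)=N^h.
\]

\begin{lemma}\label{Lem_support}
If each of $b_1,\ldots,b_p\in\cA_N$ is a linear combination of at most $T$ monomials, then
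\[
\dim_{F_N}(H_{h_0}b_1H_{h_1}\cdots b_pH_{h_p})\leq T^pN^{\max(h_0,\ldots,h_p)}.
\]
\end{lemma}

\begin{proof}
Set $h=\max(h_0,\ldots,h_p)$. We have $\mu H_h=H_h\mu$ for any monomial $\mu$. Our space is thus contained in the sum of the spaces $H_h\mu_1\cdots\mu_p$, where $\mu_i$ is a monomial of $b_i$.
\end{proof}

\subsection{A subspace whose powers run through the tower}

The sums $1+\theta_j+\cdots+\theta_j^{N-1}$ used below are modelled on the projections of Temperley and Lieb \cite{TL}. Identity (\ref{basic}) is an analogue of the basic construction of Jones \cite{Jon}. Here, however, these sums are invertible, and their inverses involve only two monomials.

\begin{proposition}\label{Prop_tower}
Set $W=H_1x_2^{-1}$. Then $W^h=H_ht_h^{-1}$ for $0\leq h\leq M$.
\end{proposition}

\begin{proof}
We first show that, for $1\leq j<M$,
\begin{equation}\label{basic}
H_j(\theta_{j+1}-1)^{-1}H_j=H_{j+1}.
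\end{equation}
Up to a factor in $F_N^*$, the element $(\theta_{j+1}-1)^{-1}$ equals $\sum_{b=0}^{N-1}\theta_{j+1}^b$. Conjugating this sum by $\theta_j^a$ gives $\sum_b\zeta^{ab}\theta_{j+1}^b$. The matrix $(\zeta^{ab})_{0\leq a,b<N}$ is invertible, so the left-hand side of (\ref{basic}) contains every $\theta_{j+1}^b$. It is also a left $H_j$-submodule of $H_{j+1}$, which proves (\ref{basic}).

Let $1\leq j\leq h<M$. We have $x_{j+1}^{-1}=(\theta_{j+1}-1)^{-1}x_{j+2}^{-1}$ and $H_h=H_jH_h$. Since $x_{j+2}$ commutes with the elements of $H_j$, we get
\[
H_jx_{j+1}^{-1}H_h=H_j(\theta_{j+1}-1)^{-1}H_j\,x_{j+2}^{-1}H_h=H_{j+1}x_{j+2}^{-1}H_h.
\]
Applying this for $j=1,\ldots,h$ yields
\[
WH_h=H_{h+1}x_{h+2}^{-1}H_h=H_{h+1}x_{h+2}^{-1},
\]
which also holds for $h=0$. The proposition follows by induction on $h$, because $x_{h+2}^{-1}t_h^{-1}=t_{h+1}^{-1}$.
\end{proof}

\subsection{Matrix units modulo a right ideal}

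The next proposition says that a certain module is cyclic. It is in the spirit of Stafford's results on generators of modules over Weyl algebras \cite{Sta}, which we do not use.

\begin{proposition}\label{Prop_units}
Let $n\geq1$. There exist a root of unity $q\in\overline{\kk}$ and a finite set $\mathcal{T}\subset\mathbb{Z}^{M+1}$ with the following property. For every large suitable $N$, the ring $\cA_N$ contains nonzero elements $R_\alpha,L_\alpha$ and elements $b_{h\alpha\beta}$ such that
\begin{equation}\label{units}
R_\alpha L_\beta=\delta_{\alpha\beta}+t_hb_{h\alpha\beta}\qquad(1\leq\alpha,\beta\leq n,\ 0\leq h\leq M),
\end{equation}
and all these elements are linear combinations of monomials with exponent vectors in $\mathcal{T}$.
\end{proposition}

\begin{proof}
Choose disjoint sets $P_1,\ldots,P_n$, each consisting of $M$ powers of $2$, and let $P$ be their union. The differences $b-a$, with $a\neq b$ in $P$, are pairwise distinct. Choose $q$ of order so large that the corresponding elements $q^{b-a}$ are also pairwise distinct. Set
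\[
R_\alpha=\sum_{a\in P_\alpha}\tau^a.
\]
We first solve (\ref{units}) in $\cA=\cA(E,\xi,q)$, where $\xi$ is an indeterminate and $E=\kk(q)(\xi)$. Let $\cB$ be the subalgebra generated by the $\theta_i^{\pm1}$, and consider its right ideal $I=\bigcap_{h=0}^Mt_h\cB$. All modules are right modules.

(I): For $s\in\mathbb{Z}$, say that a $\cB$-module is \emph{$s$-elementary} if some $\theta_i$, with $2\leq i\leq M$, acts on it diagonalizably over $E$ with all its eigenvalues in $q^s\xi^{\mathbb{Z}}$. Say that it has \emph{type $s$} if it has a finite filtration with $s$-elementary quotients. Both properties pass to subquotients, and the second passes to finite direct sums.

For $2\leq i\leq M$, the module $\cB/(\theta_i-q^s)\cB$ is $s$-elementary. Indeed, it is spanned by the classes of the monomials $\mu$, and $\mu\theta_i=\xi^j\theta_i\mu\equiv\xi^jq^s\mu$ for some integer $j$. Next, $\tau^{-s}t_h\tau^s$ is a product of factors $q^{-s}\theta_i-1$ with $2\leq i\leq M$. Since $f\cB/fg\cB\simeq\cB/g\cB$ for $f\neq0$, the module $\cB/(\tau^{-s}t_h\tau^s)\cB$ has type $s$. So does $\cB/\tau^{-s}I\tau^s$, which embeds in the direct sum of these modules. Consequently, if a vector $v$ in an $\cA$-module satisfies $vI=0$, then $v\tau^s\cB$ has type $s$.

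(II): We claim that the $\cA$-module
\[
\mathcal{M}=\cA^n\big/\big((I\cA)^{\oplus n}+(R_1,\ldots,R_n)\cA\big)
\]
is zero. Let $v_1,\ldots,v_n$ be the images of the standard basis vectors. They satisfy $v_\alpha I=0$ and $\sum_\alpha v_\alpha R_\alpha=0$. For $b\in P$, let $\beta(b)$ be the index such that $b\in P_{\beta(b)}$.

Suppose $v_\alpha\neq0$, and let $S$ be a simple quotient of the cyclic module $v_\alpha\cB$. For each $a\in P_\alpha$, multiplying the last relation by $\tau^{-a}$ gives
\[
v_\alpha=-\sum_{b\in P,\ b\neq a}v_{\beta(b)}\tau^{b-a}.
\]
So $S$ is a subquotient of $\bigoplus_{b\neq a}v_{\beta(b)}\tau^{b-a}\cB$. By (I), this direct sum has a finite filtration in which each quotient is $(b-a)$-elementary for some $b\neq a$. Being simple, $S$ is a subquotient of one of these quotients. We thus obtain $b(a)\in P\setminus\{a\}$ and $i(a)\in\{2,\ldots,M\}$ such that $\theta_{i(a)}$ is diagonalizable on $S$ with eigenvalues in $q^{b(a)-a}\xi^{\mathbb{Z}}$.

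Since $|P_\alpha|=M$, there are $a\neq a'$ in $P_\alpha$ with $i(a)=i(a')$. Then $q^{b(a)-a}\in q^{b(a')-a'}\xi^{\mathbb{Z}}$. As $\xi$ is transcendental, this forces $q^{b(a)-a}=q^{b(a')-a'}$, contrary to the choice of $q$. Hence $\mathcal{M}=0$.

(III): The equality $v_\beta=0$ means that there is $L_\beta\in\cA$ with $R_\alpha L_\beta-\delta_{\alpha\beta}\in I\cA$ for all $\alpha$. As $I\cA\subseteq t_h\cA$, this solves (\ref{units}) in $\cA$. Let $\mathcal{T}$ be the set of exponent vectors appearing in this solution. Its coefficients are finitely many rational functions of $\xi$. For large $N$, none of them has a pole at a primitive $N$-th root of unity. We can then substitute $\zeta$ for $\xi$, which gives (\ref{units}) in $\cA_N$.

Clearly $R_\beta\neq0$. If $L_\beta$ were zero, then (\ref{units}) would give $1\in t_1\cA_N\subseteq(\theta_M-1)\cA_N$. This is impossible, since a nonzero element of $(\theta_M-1)\cA_N$ involves at least two different powers of $\theta_M$.
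\end{proof}

\section{Realization of admissible functions}

\subsection{Sets attached to a weighted graph}

Let $\Gamma$ be a finite directed graph with vertices $1,\ldots,n$. Each edge $e$ has an origin $e^-$, an end $e^+$ and a weight $h(e)\in\mathbb{Z}_{\geq0}$. Consider any sequence of edges $e_1,\ldots,e_s$. We write $g(e_1,\ldots,e_s)$ for the largest total weight of a block of consecutive terms $e_i,e_{i+1},\ldots,e_j$ which forms a directed path in $\Gamma$.

\begin{proposition}\label{Prop_graph}
Fix a field $\kk$, a weighted graph $\Gamma$ and $m\geq1$. There exist $M$, $q$ and $C$ with the following property. For every large suitable $N$, there are finite nonempty sets $U_e\subseteq\cA_N\setminus\{0\}$, indexed by the edges, such that
\[
\tfrac12N^g\leq\dim_{F_N}(U_{e_1}\cdots U_{e_s})\leq\dim_\kk(U_{e_1}\cdots U_{e_s})\leq C\,[\kk(\zeta):\kk]\,N^g
\]
for every sequence of edges $e_1,\ldots,e_s$ with $1\leq s\leq m$, where $g=g(e_1,\ldots,e_s)$.
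\end{proposition}

\begin{proof}
Choose $M\geq2$ with $M\geq m\,h(e)$ for all $e$. Apply Proposition \ref{Prop_units} and set $T=|\mathcal{T}|$. The element
\[
y=\Big(\sum_{b=0}^{N-1}\theta_2^b\Big)\Big(\sum_{b=0}^{N-1}\theta_3^b\Big)\cdots\Big(\sum_{b=0}^{N-1}\theta_M^b\Big)
\]
of $\cA_N$ belongs to $F_N^*x_2^{-1}$. So the set $Y=\{\theta_1^ay\mid0\leq a<N\}$ spans $W$ over $F_N$. With $Y^0=\{1\}$, define
\[
U_e=L_{e^-}\,Y^{h(e)}\,R_{e^+}.
\]

(I): \emph{Expansion of a product.} Fix $e_1,\ldots,e_s$ and set $J_i=R_{e_i^+}L_{e_{i+1}^-}$. Then $\dim_{F_N}(U_{e_1}\cdots U_{e_s})$ is the rank of the $F_N$-linear map
\[
\Phi:W^{h(e_1)}\otimes\cdots\otimes W^{h(e_s)}\rightarrow K_N,\qquad u_1\otimes\cdots\otimes u_s\mapsto u_1J_1u_2\cdots J_{s-1}u_s.
\]
Let $\Sigma_0$ be the set of indices $i$ with $e_i^+\neq e_{i+1}^-$. Write $J_i=c_i$ if $i\in\Sigma_0$ and $J_i=1+c_i$ otherwise. By (\ref{units}), for every $h\leq M$, the element $t_h^{-1}c_i$ is a linear combination of at most $T$ monomials. We have
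\[
\Phi=\sum_{\Sigma_0\subseteq\Sigma\subseteq\{1,\ldots,s-1\}}\Phi_\Sigma,
\]
where $\Phi_\Sigma$ is obtained by replacing $J_i$ by $c_i$ for $i\in\Sigma$ and by $1$ for $i\notin\Sigma$.

A set $\Sigma=\{i_1<\cdots<i_p\}$ containing $\Sigma_0$ cuts the sequence into $p+1$ blocks, each of which is a path. Let $h_0,\ldots,h_p\leq M$ be their weights. By Proposition \ref{Prop_tower}, the image of $\Phi_\Sigma$ is
\[
W^{h_0}c_{i_1}W^{h_1}\cdots c_{i_p}W^{h_p}=H_{h_0}(t_{h_0}^{-1}c_{i_1})H_{h_1}\cdots(t_{h_{p-1}}^{-1}c_{i_p})H_{h_p}\,t_{h_p}^{-1}.
\]
Lemma \ref{Lem_support} now gives
\begin{equation}\label{rank}
\operatorname{rank}\Phi_\Sigma\leq T^{|\Sigma|}N^{\max(h_0,\ldots,h_p)}.
\end{equation}
Summing over $\Sigma$, we get $\operatorname{rank}\Phi\leq(1+T)^mN^g$.

(II): \emph{The lower bound.} It is clear if $g=0$, so assume $g\geq1$. Deleting factors at either end of a product does not increase its dimension. We may therefore assume that $e_1,\ldots,e_s$ is a path of weight $g$ whose first and last edges have positive weight. Then $\Sigma_0=\emptyset$, and the image of $\Phi_\emptyset$ is $W^g$, of dimension $N^g$. For $\Sigma\neq\emptyset$, each block misses $e_1$ or $e_s$, so it has weight at most $g-1$. By (\ref{rank}),
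\[
\operatorname{rank}\Phi\geq\operatorname{rank}\Phi_\emptyset-\sum_{\Sigma\neq\emptyset}\operatorname{rank}\Phi_\Sigma\geq N^g-(1+T)^mN^{g-1}.
\]
This is at least $N^g/2$ when $N\geq2(1+T)^m$.

(III): \emph{From $F_N$ to $\kk$.} Set $X=U_{e_1}\cdots U_{e_s}$ and $\nu=\dim_{F_N}(X)$. Clearly $\nu\leq\dim_\kk(X)$. All exponents appearing in the elements of $X$ have absolute value at most $C_1N$, where $C_1$ is an integer independent of $N$. Expand these elements in the monomial $F_N$-basis of $K_N$. Their coordinates are Laurent polynomials in $\theta_1^N,\ldots,\theta_M^N,\tau^N$ over $\kk(\zeta)$, with exponents between $-C_1$ and $C_1$. Some projection onto $\nu$ of the coordinates is injective on the $F_N$-span of $X$, hence on $\kk\langle X\rangle$. Therefore
\[
\dim_\kk(X)\leq(2C_1+1)^{M+1}[\kk(\zeta):\kk]\,\nu,
\]
and the upper bound follows from (I).
\end{proof}

\subsection{Proof of the realization theorem}

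Let $\cC\subseteq\mathbb{R}^{\cW}$ be the set of logarithms of admissible functions. It is the cone defined by
\begin{equation}\label{cone}
f(w)\geq0,\qquad f(uv)\geq f(u),\qquad f(uv)\geq f(v),\qquad f(u)+f(v)\geq f(uv).
\end{equation}
As a rational polyhedral cone, it is generated by finitely many integer vectors.

\begin{proposition}\label{Prop_integer}
Let $\kk$ be any field and let $f\in\cC$ have integer values. There exist $M$, $q$ and $C$ with the following property. For every large suitable $N$, there are finite nonempty sets $A_1,\ldots,A_r\subseteq\cA_N\setminus\{0\}$ such that, for all $w\in\cW$,
\[
\tfrac12N^{f(w)}\leq\dim_{F_N}(A_w)\leq\dim_\kk(A_w)\leq C\,[\kk(\zeta):\kk]\,N^{f(w)}.
\]
\end{proposition}

\begin{proof}
Give $f$ the value $0$ on the empty word. Let $\Gamma$ be a disjoint union of directed paths $\Gamma_w$, one for each $w=i_1\cdots i_s$ in $\cW$. The path $\Gamma_w$ has $s$ edges. Its $j$-th edge carries the label $i_j$ and the weight
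\[
f(i_1\cdots i_j)-f(i_1\cdots i_{j-1})\geq0.
\]
Apply Proposition \ref{Prop_graph}, and let $A_i$ be the union of the sets $U_e$ over the edges labelled $i$. Then $A_w$ is the union of the products $U_{e_1}\cdots U_{e_s}$ over all the sequences of edges whose labels spell $w$. The number of these sequences does not depend on $N$. It thus suffices to show that the maximum of $g$ over them is $f(w)$.

The path $\Gamma_w$ has weight $f(w)$. Conversely, consider a block of such a sequence which forms a path. Its labels spell a factor $v$ of $w$. The block is a subpath of some $\Gamma_{w'}$, in which it follows a possibly empty prefix $u$ of $w'$. Its weight is $f(uv)-f(u)\leq f(v)\leq f(w)$, by (\ref{cone}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Fix integer generators $f_1,\ldots,f_p$ of $\cC$, and apply Proposition \ref{Prop_integer} to each of them. The resulting data depend only on $\kk$, $r$ and $m$, and here $\kk(\zeta)=\kk$.

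Given $d$, write $\log d=\sum_j\lambda_jf_j$ with $\lambda_j\geq0$. For a fixed root of unity, the suitable integers have bounded gaps. So we can choose an integer $N_j$ to which Proposition \ref{Prop_integer} applies for $f_j$, with
\[
\exp(\lambda_j)\leq N_j\leq C_2\exp(\lambda_j)
\]
and $C_2$ independent of $d$. Let $\cA^{(j)}$, $F^{(j)}$, $K^{(j)}$ and $A_i^{(j)}$ be the corresponding rings and sets. The dimensions of $A_w^{(j)}$ over $\kk$ and over $F^{(j)}$ are both within a bounded factor of $\exp(\lambda_jf_j(w))$.

The ring $\Lambda=\cA^{(1)}\otimes_\kk\cdots\otimes_\kk\cA^{(p)}$ is again a ring of Laurent polynomials in variables which commute up to nonzero scalars. So it has no zero divisors. It is free of finite rank over the central Laurent polynomial ring generated by the $N_j$-th powers of the variables of each $\cA^{(j)}$. Let $F$ be the fraction field of this central ring, and let $K$ be the corresponding localization of $\Lambda$. Then $K$ is a finite-dimensional division $F$-algebra, equal to the tensor product over $F$ of the algebras $K^{(j)}\otimes_{F^{(j)}}F$.

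Set $A_i=\{a_1\otimes\cdots\otimes a_p\mid a_j\in A_i^{(j)}\}$. Then
\[
\dim_\kk(A_w)=\prod_{j=1}^p\dim_\kk(A_w^{(j)})\qquad\text{and}\qquad\dim_F(A_w)=\prod_{j=1}^p\dim_{F^{(j)}}(A_w^{(j)}).
\]
Both are within a bounded factor of $\prod_j\exp(\lambda_jf_j(w))=d(w)$.
\end{proof}

\subsection{Consequences for Pl\"unnecke-type estimates}

\begin{corollary}\label{Cor_powers}
Let $\kk$ be algebraically closed and $m\geq1$. There is a constant $C$ with the following property. For any real numbers $1\leq d_1\leq\cdots\leq d_m$ satisfying $d_{i+j}\leq d_id_j$ when $i+j\leq m$, some division $\kk$-algebra contains a subspace $V$ with $1\in V$ and
\[
C^{-1}d_j\leq\dim_\kk(V^j)\leq C\,d_j\qquad(1\leq j\leq m).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{Th_main} with $r=1$ and take $V=\kk+\kk\langle A_1\rangle$. Then $\dim_\kk(A_1^j)\leq\dim_\kk(V^j)\leq(j+1)\dim_\kk(A_1^j)$.
\end{proof}

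Cardinalities of product sets in abelian groups can be realized as dimensions in fields \cite{HLX}. A non abelian analogue is asked for in \cite[\S 2.3]{Lec}. The next corollary provides one up to bounded factors.

\begin{corollary}\label{Cor_transfer}
Let $\kk$ be algebraically closed, and let $X_1,\ldots,X_r$ be finite nonempty subsets of any group or cancellative semigroup. There are finite subsets $A_1,\ldots,A_r$ of a division $\kk$-algebra such that $\dim_\kk(A_w)$ is within a factor $C(\kk,r,m)$ of $|X_w|$ for all $w\in\cW(r,m)$.
\end{corollary}

\begin{proof}
The function $w\mapsto|X_w|$ is admissible.
\end{proof}

We can also describe all the monomial inequalities valid in division rings over a given field.

\begin{theorem}\label{Th_ineq}
Let $\kk$ be any field and let $(c_w)_{w\in\cW}$ be real numbers. The following statements are equivalent:
\begin{enumerate}
\item there is $\gamma>0$ such that $\prod_w\dim_\kk(A_w)^{c_w}\geq\gamma$ for all division rings $K$ containing $\kk$ in their center and all finite nonempty subsets $A_1,\ldots,A_r$ of $K^*$,
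\item the formal monomial $\prod_wD_w^{c_w}$ is a product of nonnegative real powers of the monomials
\[
D_w,\qquad\frac{D_{uv}}{D_u},\qquad\frac{D_{uv}}{D_v},\qquad\frac{D_uD_v}{D_{uv}}\qquad(w,u,v,uv\in\cW).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{trivial}), assertion 2 implies assertion 1 with $\gamma=1$. Suppose assertion 2 fails. Then the linear form $f\mapsto\sum_wc_wf(w)$ is not a nonnegative combination of the inequalities (\ref{cone}). By Farkas' lemma, it is negative at some point of $\cC$, hence at some integer generator. Taking a multiple, we find an integer vector $f\in\cC$ with
\[
\sum_wc_wf(w)+\sum_w|c_w|<0.
\]
Since $[\kk(\zeta):\kk]\leq N$, the sets of Proposition \ref{Prop_integer} satisfy
\[
\sum_wc_w\log\dim_\kk(A_w)\leq\Big(\sum_wc_wf(w)+\sum_w|c_w|\Big)\log N+O(1).
\]
The right-hand side tends to $-\infty$ with $N$, so assertion 1 fails.
\end{proof}

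\noindent\textbf{Remarks:}
\begin{enumerate}
\item Kneser type bounds such as $\dim_\kk(AB)\geq\dim_\kk(A)+\dim_\kk(B)-1$ improve (\ref{trivial}) by a factor at most $2$. They are therefore compatible with Theorem \ref{Th_main}.
\item Our constants depend on $m$. Thus Corollary \ref{Cor_powers} describes initial segments of growth functions. It does not determine the asymptotic growth types of domains, a question raised in \cite{Gre} and solved for arbitrary algebras in \cite{BZ}.
\end{enumerate}

\section{Sets closed under inversion}

\subsection{Triple and quadruple products}

For $m=3$, an explicit example exists in the Weyl skew field of \S\ref{subsec-Weyl}. Let $N\geq2$ and
\[
A=\{1\}\cup\{\partial(z-a)^{-1},\ (z-a)\partial^{-1}\mid a=1,\ldots,N\}.
\]
Then $A=A^{-1}$ and $\kk\langle A\rangle=\kk+\partial P+E\partial^{-1}$, where $P$ is spanned by the $(z-a)^{-1}$ and $E=\kk+\kk z$. Each of the spaces $\partial P$, $(\partial P)^2$, $(\partial P)^3$ and $(\partial P)(E\partial^{-1})(\partial P)=\partial PEP$ consists of differential operators of bounded order. Their coefficients are rational functions with poles of bounded order at $1,\ldots,N,\infty$ and no other poles. These spaces thus have dimension $O(N)$, and so $\dim_\kk(A^3)=O(N)$. But $\kk\langle A^4\rangle$ contains $\partial P\,\partial^{-2}\,\partial P$, which has dimension $N^2$ by Lemma \ref{Lem_Wronski}.

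For general $m$, we look for many elements $u$ such that $u-1$ and $u^{-1}-1$ both cancel a pole of order $m$.

\subsection{A dihedral division algebra}

Let $N\geq2$ and let $\zeta\in\mathbb{C}$ be a primitive $N$-th root of unity. Consider the $\mathbb{C}$-algebra generated by invertible elements $z,\theta,\sigma$ with
\[
z\theta=\zeta\theta z,\qquad\sigma z=z^{-1}\sigma,\qquad\sigma\theta=\theta^{-1}\sigma.
\]
It is an iterated skew Laurent polynomial ring, so it has no zero divisors. The elements $z^N+z^{-N}$, $\theta^N+\theta^{-N}$ and $\sigma^2$ are central. Let $F$ be the field of rational functions in these three elements. Central localization gives a division $F$-algebra $K_0$ with basis $z^a\theta^b\sigma^c$, where $0\leq a,b<2N$ and $c\in\{0,1\}$. It has dimension $8N^2$ and contains the division subalgebras
\[
H=F[z,\theta^N],\qquad G=H\oplus H\sigma,\qquad\Delta=F[z^N,\theta^N,\sigma]\subseteq G,
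\]
of dimensions $4N$, $8N$ and $8$. Both $\theta$ and $\sigma$ normalize $H$, and $K_0=\bigoplus_{j=0}^{N-1}\theta^jG$. For $a\geq0$, set
\[
S_a=\sum_{|j|\leq a}(H\theta^j+H\theta^j\sigma)=\sum_{|j|\leq a}\theta^jG=\sum_{|j|\leq a}G\theta^j.
\]
Then $S_aS_b\subseteq S_{a+b}$ and $\dim_F(S_a)\leq8N(2a+1)$, with equality if $2a<N$. We also set
\[
x=\theta-1\qquad\text{and}\qquad y=(\theta+1)(\theta-1)^{-1}=1+2x^{-1}.
\]

Finally, let $\kk=F((\varepsilon))$ and $K=K_0\otimes_F\kk=K_0((\varepsilon))$. This is a finite-dimensional division $\kk$-algebra. When working in $K$, we keep the notation $H,G,\Delta,S_a$ for the $\kk$-spans of these spaces.

\begin{lemma}\label{Lem_free}
For any $\kk$-subspaces $G_1,G_2$ of $G$, we have
\[
\dim_\kk(G_1yG_2)\geq\tfrac1{64}\dim_\kk(G_1)\dim_\kk(G_2).
\]
\end{lemma}

\begin{proof}
We have $(\theta^N-1)y=(\theta^N+1)+2\sum_{j=1}^{N-1}\theta^j$. Conjugating by the powers of $z$ as in the proof of (\ref{basic}), we see that $HyH$ contains $1,\theta,\ldots,\theta^{N-1}$. Hence $GyG=K$. Moreover $y$ commutes with $z^N$ and $\theta^N$, and $\sigma y=-y\sigma$. So $y\Delta=\Delta y$.

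Let $a_1,\ldots,a_N$ be a basis of $G$ as a right $\Delta$-space, and $b_1,\ldots,b_N$ a basis of $G$ as a left $\Delta$-space. Then $K=\sum_{i,j}a_i\Delta yb_j$. This sum is direct because $\dim_\kk(K)=8N^2$. The elements $a_iyb_j$ are thus linearly independent. We can choose the bases so that at least $\dim_\kk(G_1)/8$ of the $a_i$ lie in $G_1$ and at least $\dim_\kk(G_2)/8$ of the $b_j$ lie in $G_2$.
\end{proof}

\begin{lemma}\label{Lem_arcs}
Let $m\geq1$, $e=(4m+1)^2$ and $N>4e$. There exist $u_1,\ldots,u_N\in K^*$ such that the elements $u_i-1$ are linearly independent over $\kk$ and
\[
u_i-1\in x^mS_{2e-m},\qquad u_i^{-1}-1\in x^mS_{2e-m}\qquad(1\leq i\leq N).
\]
\end{lemma}

\begin{proof}
Set $l=4m+1$ and $\sigma_j=\theta^j\sigma$. Since $\sigma_j$ normalizes $H$ and $\sigma_j^2=\sigma^2$, the space $H\oplus H\sigma_j$ is a division subalgebra. Working first over $F$, consider the polynomial map
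\[
\varphi:H^{\oplus l}\rightarrow S_e,\qquad(h_1,\ldots,h_l)\mapsto(1+h_1\sigma_1)\cdots(1+h_l\sigma_l).
\]
Its values are nonzero and their inverses lie in $S_e$. This remains true over $\kk$. The differential of $\varphi$ at $0$ is $(h_j)\mapsto\sum_jh_j\sigma_j$, which is injective.

Let $\psi$ be the composite of $\varphi$ with the projection onto $S_e/x^mS_{e-m}$. This quotient has dimension $16mN$. As $F$ is infinite, there is a point $p\in H^{\oplus l}$ at which $d\varphi$ is injective and $d\psi$ has maximal rank $\rho$. The kernel of $d\psi_p$ has dimension at least $4lN-16mN=4N$. Choose linearly independent vectors $v_1,\ldots,v_N$ in this kernel.

Each $v_i$ is tangent to a formal arc $p_i(\varepsilon)=p+\varepsilon v_i+\cdots$ along which $\psi$ is constant. Indeed, take $\rho$ components of $\psi-\psi(p)$ with independent differentials at $p$, and complete them to a formal coordinate system at $p$. All minors of $d\psi$ of size $\rho+1$ vanish identically. So the partial derivatives of $\psi$ with respect to the added coordinates are zero. In characteristic zero, $\psi$ is then independent of these coordinates, and it suffices to move along them.

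Set $g=\varphi(p)$, $g_i=\varphi(p_i(\varepsilon))\in K$ and $u_i=g_ig^{-1}$. The elements $g_i-g=\varepsilon\,d\varphi_p(v_i)+O(\varepsilon^2)$ are linearly independent over $\kk$ and lie in $x^mS_{e-m}$. The lemma follows from
\[
u_i-1=(g_i-g)g^{-1}\qquad\text{and}\qquad u_i^{-1}-1=(g-g_i)g_i^{-1},
\]
since $g^{-1}$ and $g_i^{-1}$ belong to $S_e$.
\end{proof}

\subsection{Higher powers}

\begin{proof}[Proof of Theorem \ref{Th_sym}]
With the notation of Lemma \ref{Lem_arcs}, take
\[
A=\{1,x,x^{-1}\}\cup\{u_i,u_i^{-1}\mid1\leq i\leq N\}\qquad\text{and}\qquad V=\kk\langle A\rangle.
\]
The span $U$ of the $u_i-1$ has dimension $N$ and is contained in $V\cap S_{2e}$. In particular $\dim_\kk(A)\geq N$.

(I): We have $V\subseteq\kk+\kk x+\kk x^{-1}+x^mS_{2e-m}$. Take a product of $m$ elements of $\{1,x,x^{-1}\}\cup x^mS_{2e-m}$ and multiply it on the right by $x^m$. Each factor $x^{-1}$ is then cancelled by the next block $x^m$ on its right. Hence $V^mx^m\subseteq S_{m(2e+1)}$, and $\dim_\kk(A^m)=O(N)$ with a constant depending only on $m$.

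(II): Since $4e<N$, we have
\[
U\theta^{2e}\subseteq\bigoplus_{j=0}^{4e}Gx^j\qquad\text{and}\qquad\theta^{2e}U\subseteq\bigoplus_{j=0}^{4e}x^jG.
\]
Filter these two spaces by the order of vanishing in $x$. In each filtration, some quotient has dimension at least $N/(4e+1)$. We thus find $a,b\in\{0,\ldots,4e\}$ and subspaces
\[
U_1\subseteq(U\theta^{2e}x^{-a})\cap\bigoplus_{j=0}^{4e}Gx^j,\qquad U_2\subseteq(x^{-b}\theta^{2e}U)\cap\bigoplus_{j=0}^{4e}x^jG,
\]
whose spaces of constant terms $G_1,G_2\subseteq G$ have dimension at least $N/(4e+1)$.

If $w_1\in U_1$ and $w_2\in U_2$ have constant terms $g_1$ and $g_2$, then
\[
w_1x^{-1}w_2\equiv g_1x^{-1}g_2\equiv\tfrac12\,g_1yg_2\pmod{S_{8e}}.
\]
As $1$, $\theta$ and $x^{-1}$ belong to $V$, we have $U_1x^{-1}U_2\subseteq V^{m'}$ with $m'=12e+3$. By Lemma \ref{Lem_free},
\[
\dim_\kk(A^{m'})\geq\dim_\kk(G_1yG_2)-\dim_\kk(S_{8e})\geq\frac{N^2}{64(4e+1)^2}-8N(16e+1).
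\]
Since $e$ depends only on $m$, this proves the theorem.
\end{proof}

\noindent\textbf{Remark:} We do not know whether all the sequences of Corollary \ref{Cor_powers} can be realized by subspaces spanned by sets closed under inversion.

\end{document}
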